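\documentclass{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,array}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ffp}{\mathfrak{p}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
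\newtheorem{remark}[theorem]{Remark}

\title[$7$-torsion in Tate--Shafarevich groups with less computation]{$7$-torsion in the Tate--Shafarevich groups\\ of genus $2$ Jacobians with less computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frengley found eighteen absolutely simple genus $2$ Jacobians over $\bbQ$ whose Tate--Shafarevich groups contain $(\bbZ/7\bbZ)^2$. For four of them we give a proof which can be checked entirely by hand. Two eigenvectors of one $5\times 5$ matrix show both that the Jacobian is congruent to an elliptic curve and that it has rank $0$. For the other fourteen we give a short deduction from a part of Frengley's machine computations, which uses neither twists of the Klein quartic nor the computation of regular models.
\end{abstract}

\maketitle

\section{Introduction}

Let $A/\bbQ$ be an abelian variety and let $G_\bbQ$ be the absolute Galois group of $\bbQ$. The classes of torsors under $A$ which are soluble over every completion of $\bbQ$ form the Tate--Shafarevich group
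\[
\Sha(A/\bbQ)=\ker\Big(H^1(\bbQ,A)\to\prod_v H^1(\bbQ_v,A)\Big).
\]
Our purpose is to simplify the proof of the following theorem of Frengley \cite[Theorem~1]{Fre25}.

\begin{theorem}\label{thm:main}
Let $J$ be the Jacobian of one of the eighteen curves $y^2=cF(x)$ in Table~\ref{tab:curves}. Then $J$ is absolutely simple, its conductor is at most $(500\,000)^2$, and $(\bbZ/7\bbZ)^2$ embeds in $\Sha(J/\bbQ)$.
\end{theorem}

\begin{remark}\label{rmk:scope}
For the first four curves our proof is independent of \cite{Fre25} and needs no computer. We have not achieved this for the other fourteen. For those we use no lemma or proposition of \cite{Fre25}, but we do use the outputs of some machine computations reported there. These are listed in Section~\ref{sec:data}. They include an isomorphism of number fields of degree $24$ and a $2$-descent, and we have not repeated them.
\end{remark}

\begin{table}[ht]
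\centering\footnotesize
\renewcommand{\arraystretch}{1.2}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{clrrcc}
$D$ & $F(x)$ & $c$ & $N$ & $E$ & $(\ell;t,n)$\\ \hline
$8$ & $x^6+6x^5+27x^4-2x^3+45x^2+20$ & $165$ & $39325$ & $E_0^{-55}$ & $(7;2,6)$\\
 & & $-51$ & $93925$ & $E_0^{17}$ & \\
 & & $285$ & $117325$ & $E_0^{-95}$ & \\
 & & $-390$ & $270400$ & $E_0^{130}$ & \\ \hline
$8$ & $x^6-4x^5-3x^4+8x^3+25x^2+20x+5$ & $-10$ & $3200$ & \texttt{3200.a1} & $(3;1,2)$\\
 & & $-110$ & $387200$ & \texttt{8905600*} & \\
$37$ & $27x^6-54x^5-90x^4+228x^3+15x^2-90x-23$ & $-13$ & $73008$ & \texttt{73008.n1} & $(5;1,1)$\\
$8$ & $9x^6-12x^5+64x^4-56x^3+136x^2-60x+84$ & $-62$ & $184512$ & \texttt{184512.bw1} & $(5;1,2)$\\
 & & $465$ & $216225$ & \texttt{432450.ci1} & \\
$8$ & $x^6+6x^5-20x^4+240x^3+70x^2-84x+12$ & $-46$ & $203136$ & \texttt{203136.i2} & $(7;4,2)$\\
$8$ & $3x^6+12x^5+89x^4-56x^3-7x^2-132x+99$ & $-5$ & $211200$ & \texttt{211200.c1} & $(7;2,4)$\\
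$8$ & $11x^6-18x^5+47x^4+6x^3+71x^2+18x+27$ & $-30$ & $244800$ & \texttt{244800.dc1} & $(7;5,6)$\\
$8$ & $x^6-2x^5+3x^4+x^3-7x^2-2x+1$ & $-13$ & $256880$ & \texttt{51376.e1} & $(3;2,2)$\\
$8$ & $3x^6+12x^4-10x^3-12x+11$ & $-177$ & $281961$ & \texttt{2819610*} & $(7;3,2)$\\
$8$ & $x^6-24x^5+100x^4+102x^3-80x^2-132x-39$ & $-22$ & $302016$ & \texttt{302016.p1} & $(5;1,2)$\\
$8$ & $13x^6-116x^5-316x^4+58x^3+264x^2-116x+13$ & $-6$ & $313920$ & \texttt{313920.bb1} & $(3;2,2)$\\
 & & $-55$ & $329725$ & \texttt{659450*} & \\
$8$ & $x^6+6x^5+11x^4-13x^2+6x-2$ & $11$ & $423984$ & \texttt{423984.by1} & $(11;7,8)$
\end{tabular}
\medskip
\caption{The curves of \cite{Fre25}, grouped by sextic. The Jacobian has conductor $N^2$ and real multiplication by the quadratic order $\cO_D$ of discriminant $D$. The curve $E_0$ is defined in Section~\ref{sec:325}. The other elliptic curves are named by their LMFDB label \cite{LMFDB} or, if starred, by their conductor (see \cite{Fre} for equations). The last column is explained in Section~\ref{sec:proof}. For $N=256880$ we have restored the sign of $x^3$, which is missing in the arXiv version of \cite{Fre25}.}
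\label{tab:curves}
\end{table}

Elements of order $3$ and $5$ in the Tate--Shafarevich groups of genus $2$ Jacobians were obtained by descent in \cite{BFT14,Fly15}. For order $7$, Frengley turned to Mazur's notion of visibility \cite{CM00,AS02}, in the form given by Fisher \cite{Fis16}. Each Jacobian in Table~\ref{tab:curves} has $\cO_D\subset\End_\bbQ(J)$, and $7$ splits in $\cO_D$ as $\ffp\bar\ffp$.

\begin{defn}
An elliptic curve $E/\bbQ$ is \emph{$(7,\ffp)$-congruent} to $J$ if the $G_\bbQ$-modules $E[7]$ and $J[\ffp]$ are isomorphic.
\end{defn}

If $E$ has rank $2$ and $J$ has rank $0$, then, subject to local conditions, such a congruence carries $E(\bbQ)/7E(\bbQ)$ into $\Sha(J/\bbQ)$. In \cite{Fre25} the curves $E$ are found on twists of the Klein quartic, the congruences are certified by torsion fields, and the rank of $J$ is bounded by $2$-descent. The local conditions are checked by computing component groups of $J$ at all bad primes, and one case requires the appendix to \cite{KS25}. Frengley and Laird \cite{FL26} have since treated further surfaces, proving most of their congruences by computing newforms up to a Sturm bound.

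We keep Frengley's examples and his strategy, and change the verification. The first four Jacobians are quadratic twists of a single Jacobian $J_0$ of conductor $325^2$. The definite quaternion algebra of discriminant $13$ has class number one, and $\PGL_2(\bbF_5)\cong S_5$. As a result the newforms of $J_0$ and of an elliptic curve $E_0$ are represented by functions on five points, namely
\begin{equation}\label{eq:vectors}
\mathbf v=(1,\,1,\,\sqrt2-1,\,-1,\,-\sqrt2)\qquad\text{and}\qquad \mathbf e=(1,\,1,\,-4,\,6,\,-4).
\end{equation}
The congruence holds because $\mathbf v\equiv\mathbf e$ modulo $3+\sqrt2$. The four twists of $J_0$ have rank $0$ because certain signed sums of entries of $\mathbf v$ are non-zero. In exchange for the computations we appeal to general theorems on modular abelian varieties which \cite{Fre25} does not need. None of them produces elements of $\Sha$.

The tools are not new. Reading congruences and central $L$-values off eigenvectors of Brandt matrices goes back to Mestre--Oesterl\'e \cite{Mes86} and Gross \cite{Gro87}. The device of using only a maximal order, with the level moved into the coefficients, is taken from Demb\'el\'e (see \cite{DV13}).

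Two further simplifications apply to the whole table. The local conditions can be checked on $E$ alone, except at one prime for one curve, where it is enough to factor the sextic. Absolute simplicity can be read off from a $2\times2$ matrix over a small finite field.

\subsection{Outline of the paper}
Section~\ref{sec:criteria} contains the criteria for visibility and simplicity. In Section~\ref{sec:325} we determine the conductors, congruences and ranks for the first four curves. In Section~\ref{sec:rest} we obtain the remaining congruences and prove Theorem~\ref{thm:main}.

\section{Visibility and absolute simplicity}\label{sec:criteria}

Let $J/\bbQ$ be a genus $2$ Jacobian with $\cO_D\subset\End_\bbQ(J)$, where $D=8$ or $37$. Let $\ffp=(\eta)$ be a prime above $7$, with $\eta=3\pm\sqrt2$ or $(3\pm\sqrt{37})/2$ respectively. For each prime $\lambda$ of $\cO_D$ the $\lambda$-adic representation $V_\lambda$ of $J$ has dimension $2$ and cyclotomic determinant. At a good prime $\ell$ with $\lambda\nmid\ell$, the trace of Frobenius is an element $a_\ell\in\cO_D$ independent of $\lambda$ (see \cite{Rib76}). We denote its trace and norm by $t_\ell$ and $n_\ell$. We write $\chi_d$ for the character of $\bbQ(\sqrt d)$, and $A^d$ for the twist by $\chi_d$ of an abelian variety $A$.

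\subsection{Visibility}
The following argument is standard (cf.\ \cite{AS02} and \cite[Theorem~2.2]{Fis16}). We give it in full because the alternative (i) is what spares us the component groups of $J$. Here $c_\ell$ denotes a Tamagawa number, and $\widetilde E_{\rm ns}$ is the smooth locus of the reduction of a minimal Weierstrass model.

\begin{prop}\label{prop:vis}
Let $E$ be $(7,\ffp)$-congruent to $J$, and let both have good reduction at $7$. Suppose that $E(\bbQ)[7]=0$, that $J(\bbQ)$ is finite, and that for every prime $\ell\ne7$ we have $7\nmid c_\ell(E)$ and either
\[
\textup{(i)}\quad 7\nmid\#\widetilde E_{\rm ns}(\bbF_\ell),\qquad\text{or}\qquad\textup{(ii)}\quad 7\nmid c_\ell(J).
\]
Then $E(\bbQ)/7E(\bbQ)$ embeds in $\Sha(J/\bbQ)$.
\end{prop}

\begin{proof}
For a field $k\supset\bbQ$ consider the map
\[
\kappa_k\colon E(k)/7E(k)\hookrightarrow H^1(k,E[7])\cong H^1(k,J[\ffp])\to H^1(k,J).
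\]
The last arrow has kernel $J(k)/\eta J(k)$. Since $J(\bbQ)[\ffp]\cong E(\bbQ)[7]=0$, multiplication by $\eta$ is bijective on the finite group $J(\bbQ)$. So $\kappa_\bbQ$ is injective, and it remains to show that $\kappa_k=0$ for each completion $k$. This is clear for $k=\bbR$.

Let $k=\bbQ_\ell$ with $\ell\neq 7$. The group $E(k)$ has a pro-$\ell$ subgroup of index $c_\ell(E)\,\#\widetilde E_{\rm ns}(\bbF_\ell)$, so in case (i) it is $7$-divisible. In any case each class in $E(k)/7E(k)$ contains a point with non-singular reduction, and such a point is divisible by $7$ over the maximal unramified extension $k^{\rm ur}$. Hence $\kappa_k$ takes values in $H^1(k^{\rm ur}/k,J(k^{\rm ur}))$. This group has order $c_\ell(J)$ by \cite[Proposition~I.3.8]{Mil06}, which settles case (ii).

Let $k=\bbQ_7$, and let $\mathcal E$ and $\mathcal J$ be the abelian schemes over $\bbZ_7$ extending $E$ and $J$. The generic fibre functor is fully faithful on finite flat commutative group schemes of $7$-power order over $\bbZ_7$ \cite[Corollaire~3.3.6]{Ray74}. The congruence therefore extends to a homomorphism $\mathcal E[7]\to\mathcal J[7]\subset\mathcal J$. For $P\in E(k)=\mathcal E(\bbZ_7)$, the push-out of the $\mathcal E[7]$-torsor $[7]^{-1}P$ is a $\mathcal J$-torsor over $\bbZ_7$ with generic fibre $\kappa_k(P)$. It has a point by Lang's theorem and Hensel's lemma.
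\end{proof}

\subsection{Absolute simplicity}
The next lemma is a form of the known fact that a splitting forces an inner twist (cf.\ \cite{Rib92}).

\begin{lemma}\label{lem:simple}
Suppose that the image of $G_\bbQ$ on $J[\ffp]$ contains $\SL_2(\bbF_7)$, and that $t_\ell(t_\ell^2-4n_\ell)\ne0$ for some good prime $\ell$. Then $J$ is absolutely simple.
\end{lemma}

\begin{proof}
No proper closed subgroup of $\SL_2(\bbZ_7)$ surjects onto $\SL_2(\bbF_7)$ \cite[IV.3.4, Lemma~3]{Ser68}. Applying this to the closure of the commutator subgroup, we see that the image of $G_\bbQ$ on $V_\ffp$ contains $\SL_2(\bbZ_7)$. So $V_\ffp$ is absolutely irreducible over every number field.

Suppose that $J$ is isogenous to $E_1\times E_2$ over a Galois number field $L$. An elliptic curve in characteristic zero has no multiplication by $\sqrt D$, so $E_1$ and $E_2$ are isogenous. Then $V_\ffp\oplus V_{\bar\ffp}\cong V_7(E_1)^2$ over $L$, and $\Hom_{G_L}(V_\ffp,V_{\bar\ffp})$ is a line. If $G_\bbQ$ acts on this line by $\chi$, then $V_{\bar\ffp}\cong V_\ffp\otimes\chi$, and taking determinants gives $\chi^2=1$. Thus $\bar a_q=\chi(q)a_q$ for almost all primes $q$. By Chebotarev's theorem $\tr V_{\bar\lambda}=\chi\cdot\tr V_\lambda$ for any split prime $\lambda\nmid\ell$. Hence $\bar a_\ell=\pm a_\ell$, contrary to hypothesis.
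\end{proof}

\section{Four twists of a Jacobian of conductor $325^2$}\label{sec:325}

Throughout this section
\[
F=x^6+6x^5+27x^4-2x^3+45x^2+20,\qquad g=4x^3-4x^2-392x+1513,
\]
and $d\in\{-55,17,-95,130\}$. Let $J_0$ be the Jacobian of $y^2=-3F(x)$, so that the first four Jacobians in Table~\ref{tab:curves} are the twists $J_0^d$. Let $E_0$ be the elliptic curve $y^2=g(x)$. It has LMFDB label \texttt{325.a2} and minimal model $y^2+y=x^3-x^2-98x+378$, of discriminant $5^2\cdot13^5$.

\subsection{Real multiplication and reduction}
Let $A,P,Q\in\bbQ$ with $P\neq0$, and let $\theta$ run over the roots of
\[
X^3+AX^2+\frac{Q(PA-Q)+4P^2+1}{P^2}X+\frac{4(PA-Q)}{P}.
\]
Bending \cite[Theorem~4.1]{Ben99} shows that the Jacobian of a genus $2$ curve $y^2=c\prod_\theta(x^2-\theta x+P\theta^2+Q\theta+4P)$ has an endomorphism $\sqrt2$ defined over $\bbQ$. For $(A,P,Q)=(6,\frac15,\frac45)$ the cubic is $X^3+6X^2+37X+8$ and the product is $F$. Hence $\bbZ[\sqrt2]\subset\End_\bbQ(J_0)$.

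\begin{lemma}\label{lem:local}
Both $J_0$ and $E_0$ have good reduction outside $\{5,13\}$ and purely toric reduction at $13$. Their two-dimensional $2$-adic representations, restricted to $G_{\bbQ_5}$, are tamely ramified and absolutely irreducible. Moreover $a_2(J_0)=1\pm\sqrt2$ and $a_2(E_0)=-2$.
\end{lemma}

\begin{proof}
The discriminants of the three quadratic factors of $F$ have product $-2^43^4$, and their three resultants have product $2^43^45^213$. So $F$ has discriminant $-2^{12}3^{12}5^413^2$, and there are four primes to consider.

\emph{The prime $2$.} Replacing $y$ by $2y+x^3+x^2+x$ in $y^2=-3F(x)$ and dividing by $4$ gives a model with smooth reduction
\[
y^2+(x^3+x^2+x)y=x^6+x^5+x^4+x^3+1.
\]
This curve has one point over $\bbF_2$ and seven over $\bbF_4$, so $t_2=2$ and $n_2=-1$. The reduction of $E_0$ has five points over $\bbF_2$.

\emph{The prime $3$.} If $\iota^2=-1$, then over the unramified ring $\bbZ_3[\iota]$ we have
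\[
\tfrac1{27}F(1+\iota+3X)\equiv \iota X^3+(1-\iota)X^2-(1+\iota)\pmod 3,
\]
and this cubic is separable. The two substitutions $x=1\pm\iota+3X$, $y=9Y$ therefore exhibit two components of genus one in the special fibre of a model of the curve. So the reduction of $J_0$ has abelian rank $2$ (see \cite[Chapter~9]{BLR90}).

\emph{The prime $13$.} We have $F\equiv(x-3)^2(x+2)^2(x+3)(x+5)$ and $g\equiv4(x-8)^2(x+2)$. Both reductions are irreducible rational curves with only nodes. For later use, the node of $E_0$ is split, since $4(8+2)\equiv1$.

\emph{The prime $5$.} We have $F\equiv x^3(x+2)^3$ and $g\equiv4(x-2)^3$, while $F(0)=20$, $F(-2)=520$ and $g(2)=745$ have valuation one. Up to translation and scaling, $g$ and the two cubic factors of $F$ over $\bbZ_5$ are thus Eisenstein polynomials. So inertia acts on $J_0[2]$ and on $E_0[2]$ through a group of order $3$. The kernel of $\GL_2(\bbZ_2[\sqrt2])\to\GL_2(\bbF_2)$ is a pro-$2$ group. Hence both representations are tame, and a generator $\tau$ of tame inertia has eigenvalues $\zeta^{\pm1}$ which reduce to the primitive cube roots of unity. Frobenius conjugates $\tau$ to $\tau^5$, and $\zeta^5\ne\zeta$, so Frobenius interchanges the two eigenlines.
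\end{proof}

We choose the sign of $\sqrt2\in\End(J_0)$ so that $a_2(J_0)=1+\sqrt2$. Abelian varieties of $\GL_2$-type over $\bbQ$ are modular \cite[Theorem~4.4]{Rib92}, \cite{KW09}. So $J_0$ corresponds to a conjugate pair $f,\bar f$ of newforms of weight $2$ and trivial character, with $a_2(f)=1+\sqrt2$, and $E_0$ corresponds to a newform $f_E$.

By Lemma~\ref{lem:local} and local-global compatibility \cite{Car86}, each of these three forms is unramified outside $65$, an unramified twist of Steinberg at $13$, and supercuspidal of depth zero at $5$. In particular each has level $325$. The condition at $5$ is preserved by quadratic twisting. Therefore $J_0^d$ has conductor $N^2$, where respectively
\begin{equation}\label{eq:cond}
N=325\cdot11^2,\quad 325\cdot17^2,\quad 325\cdot19^2,\quad 2^6\cdot5^2\cdot13^2 .
\end{equation}

\subsection{Proving the congruence}
Let $B$ be the quaternion algebra over $\bbQ$ with $i^2=-2$, $j^2=-13$ and $k=ij=-ji$. Put
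\[
\alpha=\tfrac14(2+i-k),\qquad\beta=i,\qquad R=\bbZ+\bbZ\alpha+\bbZ\beta+\bbZ\alpha\beta .
\]
Then $\alpha^2=\alpha-2$, $\alpha\beta=\frac12(-1+i-j)$ and $\alpha\beta+\beta\alpha=\beta-1$. So $R$ is an order containing $\bbZ[i,j]$ with index $8$. It has reduced discriminant $104/8=13$, and is maximal. We have $R^\times=\{\pm1\}$, because $13$ splits in $\bbQ(\sqrt{-1})$ and $\bbQ(\sqrt{-3})$. Eichler's mass is $(13-1)/12=1$ (see \cite[Chapter~25]{Voi21}), so $R$ has class number one. That is, $\widehat B^\times=B^\times\widehat R^\times$, where a hat denotes $\otimes\widehat\bbZ$. In particular, up to sign $R$ has $\ell+1$ elements of norm $\ell$ for each prime $\ell\ne13$. For $\ell=2$ they are $\alpha$, $\bar\alpha$ and $\beta$.

Let $G=(R/5R)^\times/\bbF_5^\times\cong\PGL_2(\bbF_5)\cong S_5$, with permutations composed from right to left. The odd permutations are the elements of non-square norm, and the involutions are the elements of trace zero. So $\beta$ is a transposition. The element $\alpha$ is odd, has non-zero trace and lies in a non-split torus, so it has order $6$. The element $\alpha\beta$ has discriminant $-15$, so it is a $5$-cycle. Thus $\beta$ joins the two cycles of $\alpha$, and we may number the five points so that
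\[
\alpha\mapsto(123)(45),\qquad\beta\mapsto(34),\qquad j\mapsto(12).
\]
The image of $j$ is forced, since it is a transposition and $j\alpha j^{-1}=\bar\alpha$, $j\beta j^{-1}=-\beta$.

Let $U$ be the kernel of $\widehat R^\times\to G$. Functions $\varphi$ on $B^\times\backslash\widehat B^\times/U$ are the same as functions on $G$, by the rule
\begin{equation}\label{eq:rule}
\varphi(b)=\varphi(\gamma^{-1}b_5\bmod 5)\qquad\text{whenever $\gamma\in B^\times$ and $\gamma^{-1}b\in\widehat R^\times$.}
\end{equation}
For $\ell\nmid65$ the Hecke operator becomes $T_\ell\varphi(h)=\sum_\gamma\varphi(\gamma^{-1}h)$, where $\gamma$ runs over the elements of $R$ of norm $\ell$, up to sign. For $\mathbf x\in\bbC^5$ and $1\le m\le5$ define $\varphi_{\mathbf x,m}(h)=x_{h(m)}$. Then $T_\ell\varphi_{\mathbf x,m}=\varphi_{M_\ell\mathbf x,m}$, where $M_\ell$ is a sum of $\ell+1$ permutation matrices. In particular
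\[
M_2=\begin{pmatrix}1&1&1&0&0\\1&1&1&0&0\\1&1&0&1&0\\0&0&1&0&2\\0&0&0&2&1\end{pmatrix}.
\]
The eigenvalues of $M_2$ are $3$, $0$, $-2$, $1+\sqrt2$ and $1-\sqrt2$. In the notation of \eqref{eq:vectors}, the corresponding eigenvectors are $(1,1,1,1,1)$, $(1,-1,0,0,0)$, $\mathbf e$, $\mathbf v$ and the conjugate $\bar{\mathbf v}$.

The Jacquet--Langlands correspondence \cite[\S16]{JL70} attaches to each of $f$, $\bar f$ and $f_E$ an irreducible space $\pi$ of functions on $B^\times\widehat\bbQ^\times\backslash\widehat B^\times$. Its component at $13$ is an unramified character, and its components at the other primes are those of the newform.

\begin{lemma}\label{lem:JL}
The spaces attached to $f$, $\bar f$ and $f_E$ contain $\varphi_{\mathbf v,m}$, $\varphi_{\bar{\mathbf v},m}$ and $\varphi_{\mathbf e,m}$ respectively, for every $m$.
\end{lemma}

\begin{proof}
Since $\pi_5$ is supercuspidal of depth zero, $\pi^U$ is an irreducible cuspidal representation of $\PGL_2(\bbF_5)$, and so has dimension $4$. It is therefore the standard representation of $S_5$ or its twist by $\sgn$. So, for some $\mathbf x\ne0$ with sum zero, $\pi^U$ is spanned either by the $\varphi_{\mathbf x,m}$ or by the $\sgn\cdot\varphi_{\mathbf x,m}$. As $\alpha$, $\bar\alpha$ and $\beta$ are odd, the second case gives $M_2\mathbf x=-a_2\mathbf x$. But $-a_2\in\{2,-1\pm\sqrt2\}$ is not an eigenvalue of $M_2$. We are therefore in the first case, and $M_2\mathbf x=a_2\mathbf x$ determines $\mathbf x$ up to a scalar.
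\end{proof}

\begin{prop}\label{prop:cong}
For $\ffp=(3+\sqrt2)$ we have $J_0[\ffp]\cong E_0[7]$, and the image of $G_\bbQ$ on this module contains $\SL_2(\bbF_7)$.
\end{prop}

\begin{proof}
We have $\mathbf v\equiv\mathbf e\pmod\ffp$ and $v_1=e_1=1$. The matrices $M_\ell$ are integral, so Lemma~\ref{lem:JL} gives
\[
a_\ell(J_0)=(M_\ell\mathbf v)_1\equiv(M_\ell\mathbf e)_1=a_\ell(E_0)\pmod\ffp
\]
for all $\ell\nmid65$. The module $E_0[7]$ is irreducible, since the Frobenius polynomial $X^2+2X+2$ at $2$ is irreducible modulo $7$. The isomorphism now follows from the theorems of Chebotarev and Brauer--Nesbitt. At $13$ the curve $E_0$ is a Tate curve whose discriminant has valuation $5$, so the image contains an element of order $7$. An irreducible subgroup of $\GL_2(\bbF_7)$ with such an element contains $\SL_2(\bbF_7)$ \cite[Proposition~15]{Ser72}.
\end{proof}

\subsection{The rank of $J_0^d$}
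Let $K\subset B$ be a quadratic field with character $\chi_K$. View $\chi_d$ as an id\`ele class character and put $\chi=\chi_d\circ\Nm_{K/\bbQ}$. Waldspurger \cite[Th\'eor\`eme~2]{Wal85} proved that if the period
\[
\int_{K^\times\widehat\bbQ^\times\backslash\widehat K^\times}\varphi(z)\chi(z)\,dz
\]
is non-zero for some $\varphi$ in the space attached to $f$, then $L(f\otimes\chi_d,1)\,L(f\otimes\chi_d\chi_K,1)\neq0$. We also use the theorem that a modular abelian variety $A/\bbQ$ with $L(A,1)\ne0$ has finitely many rational points \cite{KL89}, \cite[Corollary~14.3]{Kat04}.

\begin{prop}\label{prop:rank0}
For $d=-55$, $17$, $-95$ and $130$ the group $J_0^d(\bbQ)$ is finite.
\end{prop}

\begin{proof}
For each $d$ we find a period which, up to a positive constant, is a non-zero integral combination of the entries of $\mathbf v$. The same combination of the entries of $\bar{\mathbf v}$ is then non-zero too, so that $L(J_0^d,1)=L(f\otimes\chi_d,1)L(\bar f\otimes\chi_d,1)\neq0$.

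The ten sums $v_m+v_n$ with $m<n$ are, in lexicographic order,
\begin{equation}\label{eq:sums}
2,\quad\sqrt2,\quad0,\quad1-\sqrt2,\quad\sqrt2,\quad0,\quad1-\sqrt2,\quad\sqrt2-2,\quad-1,\quad-1-\sqrt2 .
\end{equation}
The only coincidences are $v_1+v_n=v_2+v_n$ for $n\geq3$.

In each case below $\cO_K\subset R$, and we write $S$ for the image of $\widehat\cO_K^\times$ in $G$. Every prime $\ell\ne5$ dividing $d$ will ramify in $K$, so $\chi$ is trivial on $\cO_{K,\ell}^\times$ for $\ell\ne2,5$. It is trivial on $\cO_{K,2}^\times$ unless $d=130$. On $\cO_{K,5}^\times$ it equals $\sgn$ if $5\mid d$ and is trivial otherwise.

\emph{The cases $d=-55$ and $-95$.} Take $\cO_K=\bbZ[\alpha-\beta]$ and $\bbZ[\alpha+\beta]$ respectively. These have discriminants $-11$ and $-19$, and class number one. The prime $5$ splits in $K$, so $S$ is generated by a $4$-cycle $(m_1m_2m_3m_4)$. The period of $\varphi_{\mathbf v,m_1}$ is a positive multiple of $(v_{m_1}+v_{m_3})-(v_{m_2}+v_{m_4})$. This is non-zero, since no two disjoint pairs have the same sum in \eqref{eq:sums}.

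\emph{The case $d=17$.} Take $\cO_K=\bbZ[\alpha-5\beta]$, of discriminant $-187$ and class number two. Then $S=\langle(123)(45)\rangle$, and the element
\[
w=2(\alpha-5\beta)-1=-\tfrac12(19i+k)
\]
of trace zero maps to the involution $(45)$. Let $z$ be the id\`ele equal to $w$ at $11$ and to $1$ elsewhere. Then $\chi(z)=\big(\frac{11}{17}\big)=-1$, so $z$ represents the non-trivial ideal class. The element $\delta=2\alpha+\beta-1=\frac12(3i-k)$ has trace zero and norm $11$, and
\[
\delta w=11(2+j),\qquad w\delta=11(2-j).
\]
The first identity gives $\delta^{-1}w=-(2+j)$, of norm $17$, so $\delta^{-1}z\in\widehat R^\times$. By \eqref{eq:rule} the period of $\varphi_{\mathbf v,4}$ is a positive multiple of
\[
(v_4+v_5)-(v_{\delta^{-1}(4)}+v_{\delta^{-1}(5)}).
\]
The two identities show that $\delta$ and $w$ do not commute in $G$, so $\delta$ does not preserve $\{4,5\}$. The period is therefore non-zero by \eqref{eq:sums}.

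\emph{The case $d=130$.} Take $\cO_K=\bbZ[j]$. Its class group has order two and is generated by the prime above $2$, so we may integrate over $K_2^\times/\bbQ_2^\times\times\prod_{\ell\ne2}\cO_{K,\ell}^\times$. The prime $5$ is inert, so $S$ is the cyclic group of order $6$ containing $(12)$, namely $\langle(12)(345)\rangle$. On $K_2^\times$ the character $\chi$ is the Hilbert symbol $z\mapsto(2,\Nm z)_2$.

Let $\varphi$ be the right translate of $\varphi_{\mathbf v,1}$ by the element $\alpha^2$ of $B_2^\times$. Since $4\alpha^{-2}j\alpha^2=\bar\alpha^2j\alpha^2\in R$, the function $\varphi$ is invariant under $H=\bbQ_2^\times(\bbZ_2+4j\bbZ_2)^\times$. So is $\chi$, because norms from $H$ are squares. The group $H$ has index $8$ in $K_2^\times$, with coset representatives
\[
1,\quad j-1,\quad j+6,\quad j+1
\]
and their products with $j$. We have $\chi=1$ on the four elements displayed, and $\chi(j)=-1$.

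Suppose that $z\in K_2^\times$ and $z\alpha^2\in\gamma R_2^\times$, where $\gamma$ is a word in $\alpha$, $\bar\alpha$ and $\beta$. By \eqref{eq:rule} the coset $zH$ contributes
\[
\chi(z)\sum_{s\in S}\sgn(s)\,v_{\gamma^{-1}s(1)}=3\chi(z)\big(v_{\gamma^{-1}(1)}-v_{\gamma^{-1}(2)}\big).
\]
The coset $jzH$ has the word $j\gamma j^{-1}$. Since $v_1=v_2$, both $\chi$ and the bracket change sign, so $jzH$ contributes the same amount as $zH$.

To find the four words, put $u=2\alpha-1$ and $u'=\alpha+\beta\bar\alpha$. Both have norm $7$, so they lie in $R_2^\times$. We have
\[
j-1=\beta u,\qquad j+6=(\beta-u)u,\qquad j+1=-\beta(\beta-u),
\]
and
\[
u\alpha^2=\alpha^2u,\qquad(\beta-u)\alpha^2=\tfrac14(12-3i+2j-3k)=\bar\alpha\beta u'.
\]
So the words are $\alpha^2$, $\beta\alpha^2$, $\bar\alpha\beta$ and $\beta\bar\alpha\beta$. The first two give the bracket $v_2-v_3$ and the last two give $v_2-v_4$. The period is a positive multiple of $2v_2-v_3-v_4=4-\sqrt2\ne0$.
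\end{proof}

\subsection{The rank of $E_0^d$}

\begin{lemma}\label{lem:rank2}
For $d=-55$, $17$, $-95$ and $130$ the curve $E_0^d\colon dy^2=g(x)$ has rank at least $2$.
\end{lemma}

\begin{proof}
The cubic $g$ has one root in each of the intervals $(-12,-11)$, $(\frac92,5)$ and $(7,8)$, and $g(5)=-47$. Define a homomorphism $\epsilon\colon E_0^d(\bbQ)\to\{\pm1\}^2$ as follows. Its first coordinate is $-1$ exactly on the bounded real component. Its second is reduction modulo $47$ followed by the $2$-descent map at the root $5$, given by $(x,y)\mapsto\big(\frac{d(x-5)}{47}\big)$. We have the following points.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{r|cc|cc}
d&P&\epsilon(P)&Q&\epsilon(Q)\\\hline
-55&(7,1)&(-,-)&(\frac{62}{11},\frac{169}{121})&(-,+)\\
17&(-11,1)&(-,-)&(-5,13)&(-,+)\\
-95&(-18,13)&(+,-)&(\frac{113}{19},\frac{403}{361})&(-,+)\\
130&(\frac92,\frac12)&(-,-)&(\frac{717}{10},\frac{5239}{50})&(+,-)
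\end{array}
\]
Thus $\epsilon$ is surjective. There is no rational point of order $2$, since $g$ is irreducible over $\bbQ_5$, and the claim follows.
\end{proof}

\section{Proving the remaining congruences and Theorem~\ref{thm:main}}\label{sec:rest}

\subsection{The computations we quote}\label{sec:data}
Let $(J,E)$ be one of the last fourteen pairs in Table~\ref{tab:curves}, and let $N_E$ be the conductor of $E$. The following facts are reported in \cite{Fre25}, with code and data in \cite{Fre}.
\begin{enumerate}
\item[(a)] The curve belongs to a family of \cite{Ben99} or \cite{EK14} with $\cO_D\subset\End_\bbQ(J)$. The conductor of $J$ is $N^2$, and a $2$-descent shows that $J$ has rank $0$.
\item[(b)] The curve $E$ has rank $2$, its Tamagawa numbers are prime to $7$, and its mod $7$ representation is surjective.
\item[(c)] For some $\ffp\mid7$ there are non-zero $P\in J[\ffp]$ and $Q\in E[7]$ such that the pairs $\{\pm P\}$ and $\{\pm Q\}$ have isomorphic fields of definition.
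\item[(d)] For each squarefree integer $r\ne1$ dividing $7NN_E$ there is a prime $\ell\nmid7NN_E$ such that $a_\ell(E^r)$ is not a root of $X^2-t_\ell X+n_\ell$ modulo $7$.
\end{enumerate}

\subsection{From torsion fields to congruences}
The next lemma is essentially \cite[Lemma~6.2]{Fis16}. We give a direct proof.

\begin{lemma}\label{lem:linear}
Let $M$ and $M'$ be two-dimensional representations of $G_\bbQ$ over $\bbF_7$, and suppose that the image on $M$ contains $\SL_2(\bbF_7)$. If there are non-zero $Q\in M$ and $P\in M'$ such that $\{\pm Q\}$ and $\{\pm P\}$ have the same stabiliser, then $M'\cong M\otimes\chi$ for some character $\chi\colon G_\bbQ\to\{\pm1\}$.
\end{lemma}

\begin{proof}
Note that a linear map which sends every vector to plus or minus itself is $\pm1$. Since $G_\bbQ$ is transitive on the $24$ non-zero pairs $\pm m$ in $M$, the assignment $\pm Q\mapsto\pm P$ extends to an equivariant bijection $\Theta\colon M/{\pm}\to M'/{\pm}$.

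Choose a basis $Q_1,Q_2$ of $M$ and put $\pm P_n=\Theta(\pm Q_n)$. Choose $\sigma_1,\sigma_2\in G_\bbQ$ with $\sigma_nQ_n=Q_n$ and $\sigma_1Q_2=\sigma_2Q_1=Q_1+Q_2$. Then $\sigma_n^7$ acts on $M'$ as $\pm1$. Replacing $\sigma_n$ by $\sigma_n^8$, we may assume that it acts on $M'$ with order $7$, and so as a transvection fixing $P_n$. Since $\sigma_1$ moves $\pm P_2$, the vectors $P_1$ and $P_2$ are independent.

Write $\sigma_1P_2=aP_1+P_2$ and $\sigma_2P_1=P_1+bP_2$. These vectors agree up to sign, so $a=b=\pm1$. After changing the sign of $P_1$ if necessary, $a=b=1$. The linear map $\phi\colon Q_n\mapsto P_n$ now commutes with $\sigma_1$ and $\sigma_2$. These two elements generate $\SL(M)$, which is transitive on non-zero vectors, so $\phi$ induces $\Theta$. Hence $\sigma\phi=\pm\phi\sigma$ for every $\sigma\in G_\bbQ$, and the sign is the required character.
\end{proof}

\begin{prop}\label{prop:cong14}
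In each of the last fourteen rows of Table~\ref{tab:curves}, the curve $E$ is $(7,\ffp)$-congruent to $J$.
\end{prop}

\begin{proof}
After replacing $P$ in (c) by a conjugate, (b) and Lemma~\ref{lem:linear} give $J[\ffp]\cong E^r[7]$ for some squarefree $r$. Both $J[\ffp]$ and $E[7]$ are unramified outside $7NN_E$, so $r$ divides $7NN_E$. We have $a_\ell(E^r)\equiv a_\ell(J)\pmod\ffp$ for all $\ell\nmid7NN_E$, and so $r=1$ by (d).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Let $(J,E)$ be any pair in Table~\ref{tab:curves}. Then $E[7]\cong J[\ffp]$, the image of $G_\bbQ$ on this module contains $\SL_2(\bbF_7)$, the group $J(\bbQ)$ is finite, $E$ has rank at least $2$, and $J$ has conductor $N^2\le(500\,000)^2$. For the last fourteen pairs this is (a), (b) and Proposition~\ref{prop:cong14}. For the first four it is \eqref{eq:cond}, Propositions~\ref{prop:cong} and~\ref{prop:rank0}, and Lemma~\ref{lem:rank2}. Here we use that the condition on the image survives quadratic twisting, because $\SL_2(\bbF_7)$ is perfect.

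\emph{Absolute simplicity.} We may replace $J$ by the Jacobian of $y^2=F(x)$. Let $\ell$ be the prime in the last column of Table~\ref{tab:curves}. Modulo $\ell$ the polynomial $F$ is a separable sextic. Write $F^{(\ell-1)/2}=\sum b_mx^m$. By Manin's congruence (see \cite{Yui78}), $t_\ell$ and $n_\ell$ are congruent modulo $\ell$ to the trace $t$ and determinant $n$ of
\[
\begin{pmatrix}b_{\ell-1}&b_{\ell-2}\\b_{2\ell-1}&b_{2\ell-2}\end{pmatrix}.
\]
The table lists $t$ and $n$ modulo $\ell$. In every case $t(t^2-4n)\not\equiv0\pmod\ell$, so Lemma~\ref{lem:simple} applies.

\emph{The Tate--Shafarevich group.} We check the remaining hypotheses of Proposition~\ref{prop:vis}. We have $E(\bbQ)[7]=0$ and $7\nmid NN_E$. The Tamagawa numbers of $E$ are prime to $7$: this is (b) for the last fourteen curves, and those of $E_0^d$ are at most $5$. Condition (ii) holds when $\ell\nmid N$, so let $\ell\mid N$.

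If $E$ has additive reduction at $\ell$, then $\#\widetilde E_{\rm ns}(\bbF_\ell)=\ell$ and (i) holds.

If $E$ has good reduction at $\ell$, then $N=256880$ and $\ell=5$. Here $E$ is $y^2=x^3+x^2-3605x+82447$, which has five points over $\bbF_5$, so (i) holds.

If $E$ has multiplicative reduction at $\ell$, then $\#\widetilde E_{\rm ns}(\bbF_\ell)=\ell\pm1$ and $\ell\in\{3,5,11,13,17,19,73,109\}$. So (i) holds unless $\ell=13$ and the reduction is non-split. The reduction of $E_0^d$ at $13$ is split for $d=-55$, $17$ and $-95$, since these are squares modulo $13$. This leaves only $N=302016$, for which
\[
cF(x)\equiv4x(x-8)(x+2)^2(x+3)^2\pmod{13}.
\]
The reduction is irreducible with two nodes. At each node $4x(x-8)\equiv2$ is a non-square, so Frobenius reverses both loops of the dual graph and acts as $-1$ on its homology $X$. The component group of $J$ at $13$ is a quotient of $\Hom(X,\bbZ)$, so its rational points are killed by $2$. Thus (ii) holds.

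By Proposition~\ref{prop:vis} the group $\Sha(J/\bbQ)$ contains $E(\bbQ)/7E(\bbQ)$, and hence a copy of $(\bbZ/7\bbZ)^2$. \qed

\end{document}
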